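\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\underline{\lambda}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The cuspidal part of meromorphic modular forms]{The cuspidal part of the meromorphic modular forms attached to positive definite quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengoechea showed that the sum of the $(-k)$-th powers of the forms in a class of positive definite binary quadratic forms is, up to a cusp form, defined over the ring class field. We prove that this cusp form is almost never defined over that field, in every weight in which non-zero cusp forms exist. Apart from a power-saving set of exceptional classes, the first Fourier coefficient is transcendental or its degree over the ring class field exceeds a fixed power of the discriminant. We deduce that, for almost all classes, her sufficient condition for a Hecke translate to be defined over the ring class field is also necessary.
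\end{abstract}

\maketitle

\section{Introduction}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 11F30, 11F37, 11G15, 11J91.\\ Key words and phrases: meromorphic modular forms, complex multiplication, irrationality.}}

Adding up the $(-k)$-th powers ($k\geq2$) of the integral binary quadratic forms of a given discriminant $D$ produces a modular form $f_{k,D}$ of weight $2k$ for $\Gamma=\mathrm{SL}(2,\Z)$. For $D>0$ these are Zagier's cusp forms \cite{Z75}. For $D<0$ they have poles at the CM points of discriminant $D$, and they were studied by Bengoechea \cite{Be}. In this paper a \emph{class} is a $\Gamma$-equivalence class $\A$ of primitive positive definite forms, of discriminant $D$, and we consider
$$
F_\A(z)=\Big(\frac{\sqrt{|D|}}{2\pi}\Big)^k\sum_{[a,b,c]\in\A}\frac1{(az^2+bz+c)^k}=\sum_{n\geq1}c_n(\A)\,q^n .
$$
This is the function $f_{k,D,\A}$ of \cite{Be} multiplied by $(\sqrt{|D|}/2)^k$. Let $H$ be the ring class field of discriminant $D$. With this normalization (which matters for odd $k$), Theorem 3.1 of \cite{Be} says that
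\begin{equation}\label{dec}
F_\A=\big(\text{a meromorphic form with coefficients in }H\big)+\big(\text{a cusp form}\big).
\end{equation}
The second term is called there the transcendent part, but nothing is proved about its coefficients.

L\"obrich and Schwagenscheidt \cite{LS} proved integrality and divisibility theorems for genus character sums of the $F_\A$ once the cuspidal part has been removed, and Zhang \cite{Zh} proved congruences in the same setting.

The cuspidal part is related to periods of meromorphic modular forms by Alfes-Neumann, Bruinier and Schwagenscheidt \cite{ABS}, and to single-valued periods by Brown and Fonseca \cite{BF}. In weight $2$ and higher level, transcendence theorems for commutative algebraic groups decide when the analogous forms have algebraic coefficients, as in the work of Bruinier and Ono \cite{BO}. These theorems do not apply in higher weight. We know of no published proof that there is even one pair $(k,\A)$ for which $F_\A$ has a coefficient outside $H$.

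We show that this is what almost always happens. We write $S_{2k}$ for the space of cusp forms of weight $2k$ for $\Gamma$. Recall that the number of classes with $|D|\leq X$ is asymptotic to a positive constant times $X^{3/2}$.

\medskip
\noindent\textbf{Theorem I.} \textit{Suppose that $S_{2k}\neq0$. There is $\delta=\delta(k)>0$ such that, for all but $O_k(X^{3/2-\delta})$ of the classes $\A$ with $|D|\leq X$, the number $c_1(\A)$ is either transcendental or algebraic of degree greater than $X^\delta$ over $H$. In particular, for these classes the cusp form in \eqref{dec} cannot be chosen with coefficients in $H$.}
\medskip

If $S_{2k}=0$, then all $c_n(\A)$ lie in $H$ by \eqref{dec}, so the range of weights is optimal.

For a finitely supported sequence of integers $\la=(\lambda_n)_{n\geq1}$, put $\phi_{\la}=\sum\lambda_nT_n$, where $T_n$ is the $n$-th Hecke operator. We call $\la$ a \emph{relation} if there is a weakly holomorphic form $\sum\lambda_nq^{-n}+O(1)\in M^!_{2-2k}$. By Borcherds's criterion this holds if and only if $\phi_{\la}$ annihilates $S_{2k}$ \cite[Remark 3.3]{Be}. Bengoechea used relations to remove the transcendent part. For almost every class, no other sequence does so.

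\medskip
\noindent\textbf{Theorem II.} \textit{Suppose that $S_{2k}\neq0$. For all but $O_k(X^{3/2-\delta})$ of the classes $\A$ with $|D|\leq X$, the following are equivalent for every $\la$:
\begin{enumerate}[(i)]
\item $\la$ is a relation;
\item the Fourier coefficients of $F_\A|\phi_{\la}$ lie in $H$;
\item they lie in an extension of $H$ of degree at most $X^\delta$.
\end{enumerate}}
\medskip

One expects $c_1(\A)$ to be transcendental when $S_{2k}\neq0$. We do not prove this. Our method also gives no information about a prescribed class, or about the sum $f_{k,D}$ over all the classes of one discriminant.

There are two difficulties: if $c_1(\A)$ is algebraic we have no bound for its height, and the formula expressing it through Eichler integrals contains constants of unknown nature. We treat these constants as indeterminates. To compensate, we use the class group to produce many exceptional values attached to one CM point, and we then find many such points on one geodesic. An interpolation determinant, in the style of Bombieri--Pila \cite{BP} and Laurent \cite{La}, gives a contradiction. It uses derivatives of arbitrarily high order, so the unknown heights disappear in the limit. The Wronskian argument and the treatment of denominators of products are adapted from the Siegel--Shidlovskii method and the theory of $G$-functions \cite{Sh,An}. For a recent use of that theory to exclude relations at suitable algebraic points, see \cite{BBU}.

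In section 2 we express the coefficients through Eichler integrals, and in section 3 we study these integrals near a CM point. The theorems are proved in section 4. The appendix contains examples.

\section{Fourier coefficients and Eichler integrals}

From now on $D<-4$. We put $r=\dim S_{2k}$, $\theta=\frac1{2\pi i}\frac{\partial}{\partial z}$ and $\Lambda=j(j-1728)$. A prime denotes $d/dj$. We write $S^!_{2k}$ for the space of weakly holomorphic forms of weight $2k$ without constant term. Negative powers of $\theta$ act on it termwise.

For $\z\in\HH$ with imaginary part $y$, put
$$
Q_\z(z)=\frac\pi y\,(z-\z)(z-\bar\z),\qquad u_\z=Q_\z\cdot\theta j .
$$
Then $F_\A=\sum Q_\z^{-k}$, where $\z$ runs over the CM points of $\A$. For $\beta\in\mathrm{GL}^+(2,\mathbb R)$ we have
\begin{equation}\label{equiv}
Q_{\beta\z}(\beta z)=Q_\z(z)\,\frac{d(\beta z)}{dz},
\end{equation}
and we write $f|\beta=f(\beta z)\,(d(\beta z)/dz)^k$. For every polynomial $Q$ of degree at most $2$, the function $u=Q\cdot\theta j$ satisfies the classical equation
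\begin{equation}\label{ode}
u'''+2Su'+S'u=0,\qquad S=\frac{j^2-1968j+2654208}{2\Lambda^2},
\end{equation}
in which $S$ is the Schwarzian derivative of $z$ with respect to $j$. This gives a short proof of \eqref{dec} in the form that we need.

\begin{prop}\label{decomp}
Let $\z$ be a CM point of $\A$ and $j_0=j(\z)$. Then $u_\z\in\Q(j_0)[[j-j_0]]$. Moreover, $F_\A$ is the sum of a cusp form and of a meromorphic form which is $O(q^{r+1})$ and has coefficients in $\Q(j_0)$.
\end{prop}

\begin{proof}
Ramanujan's differential equations give, at $j=j_0$,
\begin{equation}\label{init}
u_\z=0,\qquad u_\z'=1,\qquad u_\z''=\frac1{6j_0}\Big(4-\frac{E_2^*E_4}{E_6}(\z)\Big)+\frac1{2(j_0-1728)},
\end{equation}
where $E_2^*=E_2-3/(\pi y)$. By \cite[Theorem A1]{Ma}, the CM value $(E_2^*E_4/E_6)(\z)$ lies in $\Q(j_0)$. The first claim now follows from \eqref{ode}.

Let $E=\Delta^rE_{2k-12r}$, with $E_0=1$. Then $(\theta j)^k/E\in\Q[j,1/\Lambda]$. Let $\Pi(j)$ be the polar part at $j_0$ of $u_\z^{-k}(\theta j)^k/E=Q_\z^{-k}/E$. The form $E\,\Pi(j)$ is $O(q^{r+1})$, has coefficients in $\Q(j_0)$, and has the same polar parts as $F_\A$.
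\end{proof}

For $f\in S^!_{2k}$ we define a holomorphic function on $\HH$ by
$$
\I_\z f=\sum_{\nu=0}^{2k-2}(-1)^\nu\,\theta^\nu(Q_\z^{k-1})\;\theta^{-\nu-1}f,\qquad\text{so that}\qquad\theta(\I_\z f)=Q_\z^{k-1}f .
$$
Given $\la$ and a CM point $\z$ of $\A$, we put
$$
c_{\la}(\A)=\sum_n\lambda_nc_n(\A),\qquad\alpha(\z)=2(-1)^k(k-1)!^2\,\operatorname{Re}c_{\la}(\A),\qquad \z^*=-\bar\z .
$$
The number $c_{\la}(\A)$ is the first Fourier coefficient of $F_\A|\phi_{\la}$.

\begin{prop}\label{formula}
There are $G\in S^!_{2k}$, with principal part $-\sum\lambda_nn^{2k-1}q^{-n}$, and $\kappa\in\C$, such that for every CM point $\z$ of discriminant $D<-4$
$$
\alpha(\z)=(\I_\z G)(\z)+(\I_{\z^*}G)(\z^*)+\kappa\,y^{1-k}.
$$
\end{prop}

\begin{proof}
The iterated Maass--Shimura operator from weight $2-2k$ to weight $0$ is
\begin{equation}\label{raise}
\partial^{k-1}=\sum_{\nu=0}^{k-1}\frac{(k-1+\nu)!}{\nu!\,(k-1-\nu)!}\,(4\pi y)^{-\nu}\,\theta^{k-1-\nu}.
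\end{equation}
Let $P_n=q^{-n}+O(1)$ be the harmonic Maass--Poincar\'e series of weight $2-2k$. The computations in \cite[Proposition 2.2]{Be} and \cite[Propositions 2.2 and 2.4]{LS} are made form by form, and for one class they give
$$
c_n(\A)=\frac{(-1)^k\,2\pi n^{k-\frac12}}{(k-1)!}\sum_{\z\bmod\Z}y^{\frac12}I_{k-\frac12}(2\pi ny)\,e^{-2\pi in\operatorname{Re}\z}=-\frac{(\partial^{k-1}P_n)(\z)}{(k-1)!}.
$$
Write
$$
P=\sum_n\lambda_nP_n=\sum_{l\gg-\infty}c^+(l)q^l+\sum_{l>0}c^-(l)\,\frac{\Gamma(2k-1,4\pi ly)}{(2k-2)!}\,q^{-l}.
$$
Then $\sum l^{2k-1}c^+(l)q^l\in S^!_{2k}$ and $\sum l^{2k-1}c^-(l)q^l\in S_{2k}$ (see \cite{BOR}). Let $G$ be the sum of these two forms, and $\widetilde G=\theta^{1-2k}G$.

For $l>0$ we have
$$
\partial^{k-1}\Big(\frac{\Gamma(2k-1,4\pi ly)}{(2k-2)!}\,q^{-l}\Big)(z)=(\partial^{k-1}q^l)(-\bar z).
$$
Indeed, both sides are Laplace eigenfunctions with the same eigenvalue, of the shape $e^{-2\pi il\operatorname{Re}z}$ times a function of $y$ which decays at infinity. So they are proportional, and by \eqref{raise} they have the same leading term as $y\to0$. It follows that
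$$
(\partial^{k-1}P)(\z)+(\partial^{k-1}P)(\z^*)=(\partial^{k-1}\widetilde G)(\z)+(\partial^{k-1}\widetilde G)(\z^*)+\text{const}\cdot y^{1-k}.
$$
The form attached to the class of $\z^*$ is $\overline{F_\A(-\bar z)}$, so the left side equals $-2(k-1)!\operatorname{Re}c_{\la}(\A)$. Finally, $Q_\z=v(1-v/(4\pi y))$ with $v=2\pi i(z-\z)$, and $\theta=d/dv$. Comparing with \eqref{raise} gives $(\I_\z G)(\z)=(-1)^{k-1}(k-1)!\,(\partial^{k-1}\widetilde G)(\z)$.
\end{proof}

\section{Taylor expansions at CM points}

We now fix a sequence $\la$ which is \emph{not} a relation. Let $G_0\in S^!_{2k}$ have rational coefficients and the same principal part as $G$. Let $G_1,\dots,G_r$ be a basis of $S_{2k}$ with rational coefficients. Then
$$
G=\xi_0G_0+\dots+\xi_rG_r,\qquad\xi_0=1,\quad\xi_l\in\C .
$$
We also fix distinct primes $p_1,\dots,p_s$ and a primitive integral matrix $\sigma$ with
\begin{equation}\label{det}
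\det\sigma>7\psi^2,\qquad\psi=\prod_{i}(p_i+1).
\end{equation}
Let $V_i$ be the map $z\mapsto p_iz$, and put
$$
N=p_1\cdots p_s\det\sigma,\qquad G_{il}=G_l|V_i+G_l|V_i\sigma\qquad(1\leq i\leq s,\ 0\leq l\leq r).
$$
For a CM point $\z$ we define holomorphic functions $I_{il}$ on $\HH$ by
$$
\theta I_{il}=Q_\z^{k-1}G_{il},\qquad I_{il}(\z)=0 .
$$

\begin{lemma}\label{indep}
The $s(r+1)$ functions $I_{il}$ are algebraically independent over $\C(j)$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the dual of the space of polynomials of degree at most $2k-2$, an irreducible representation of $\mathrm{SL}(2,\C)$. Let $\Gamma'\subset\Gamma$ be a subgroup of finite index for which all $f|V_i$ and $f|V_i\sigma$ with $f\in S^!_{2k}$ are modular. Fix $z_0\in\HH$. A weakly holomorphic form $f$ of weight $2k$ for $\Gamma'$ has a period cocycle $\pi_f(\gamma):P\mapsto\int_{z_0}^{\gamma z_0}Pf\,dz$. Its class $[f]\in H^1(\Gamma',\mathcal V)$ does not depend on $z_0$.

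By the Eichler--Shimura theorem \cite[Chapter 8]{Shi}, for $\Gamma$ or for $\Gamma'$, every parabolic class is uniquely $[g]+\overline{[\tilde g]}$ with cusp forms $g,\tilde g$. This is compatible with restriction and with the action of $\mathrm{GL}^+(2,\Q)$. For $f\in S^!_{2k}$ the class $[f]$ is parabolic, and it vanishes only if $f\in\theta^{2k-1}M^!_{2-2k}$.

We first show that the classes $[G_{il}]$ are linearly independent. Suppose that $\sum_i[f_i|V_i+f_i|V_i\sigma]=0$, with $f_i$ in the span of $G_0,\dots,G_r$. Write $[f_i]=[g_i]+\overline{[\tilde g_i]}$ with $g_i,\tilde g_i\in S_{2k}$. Then $g=\sum g_i|V_i$ is a cusp form for $\Gamma_0=\Gamma_0(p_1\cdots p_s)$ which satisfies $g|\sigma=-g$.

Assume that $g\neq0$. The stabilizer of $\operatorname{Im}(z)^k|g(z)|$ in $\mathrm{PSL}(2,\mathbb R)$ is a proper closed subgroup containing a lattice, so it is discrete. Its covolume is at least $\pi/21$ by \cite{Si}, while that of $\Gamma_0$ is $\psi\pi/3$. It therefore contains both $\Gamma_0$ and $\sigma^{-1}\Gamma_0\sigma$ with index at most $7\psi$. Hence
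$$
\det\sigma\leq[\Gamma:\Gamma\cap\sigma^{-1}\Gamma\sigma]\leq7\psi^2,
$$
contrary to \eqref{det}. So $g=0$. The spaces $S_{2k}|V_i$ are in direct sum by the theory of oldforms \cite{AL}, so all $g_i$ vanish. In the same way all $\tilde g_i$ vanish.

Thus $f_i=\theta^{2k-1}\varphi_i$, where $\varphi_i\in M^!_{2-2k}$ has principal part proportional to $\sum\lambda_nq^{-n}$. As $\la$ is not a relation, this principal part is zero. Hence $\varphi_i=0$ and $f_i=0$.

Now put $n=s(r+1)$ and consider the homomorphism
$$
\Gamma'\longrightarrow\mathcal V^n\rtimes\mathrm{SL}(2,\C),\qquad\gamma\longmapsto\big((\pi_{G_{il}}(\gamma))_{i,l},\gamma\big).
$$
The Zariski closure of its image maps onto $\mathrm{SL}(2,\C)$ and meets $\mathcal V^n$ in a subrepresentation. If this subrepresentation were proper, Schur's lemma would give a non-trivial combination of the $n$ projections vanishing on it. The same combination of the cocycles would extend to an algebraic cocycle of $\mathrm{SL}(2,\C)$, and would be a coboundary by complete reducibility. This is impossible, so the image is Zariski dense. Therefore the points
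$$
\big(I_{il}(\gamma z_0)\big)_{i,l}=\big(I_{il}(z_0)+2\pi i\,\pi_{G_{il}}(\gamma)(Q_\z^{k-1})\big)_{i,l}\qquad(\gamma\in\Gamma')
$$
are Zariski dense in $\C^n$. Since $j(\gamma z_0)=j(z_0)$ and $z_0$ is arbitrary, the lemma follows.
\end{proof}

Let $\mathcal K$ be the field generated over $\Q(j)$ by the functions $j\circ V_i$ and $j\circ V_i\sigma$. It is a finite extension, stable under $d/dj$. Let $\OO$ be the integral closure of $\Q[j,1/\Lambda]$ in $\mathcal K$. We have
\begin{equation}\label{rho}
I_{il}'=\rho_{il}\,u_\z^{k-1},\qquad\rho_{il}=G_{il}/(\theta j)^k .
\end{equation}
If $G_l=\rho(j)(\theta j)^k$ with $\rho\in\Q(j)$, then $G_l|\beta=\rho(j\circ\beta)\,((j\circ\beta)')^k(\theta j)^k$. Hence $\rho_{il}\in\mathcal K$. Its poles in $\HH$ lie over $j=0,1728$, so $\rho_{il}\in\OO$.

Put $d_\nu=\operatorname{lcm}(1,\dots,\nu)$ and $d_0=1$. In the next lemma it is essential that the level $N$ enters only through the factor $N^2$.

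\begin{lemma}\label{denom}
Let $\z$ be a CM point such that all $j(p_i\z)$ and $j(p_i\sigma\z)$ lie in $H$. Put $j_0=j(\z)$, and define a local parameter $w$ at $\z$ by
$$
j=j_0+N^2\Lambda(j_0)\,w .
$$
There is an extension $L_0$ of $H$ of degree at most $12^{2s}$ such that:
\begin{enumerate}[(i)]
\item every $f\in\OO$ lies in $L_0[[w]]$ and has bounded denominators;
\item the functions $u_\z,u_\z',u_\z'',I_{il}$ lie in $L_0[[w]]$, and there is an integer $C\geq1$ such that, for all $\nu$, their coefficients of $w^\nu$ become algebraic integers when multiplied by $Cd_{3\nu}^{2k}$.
\end{enumerate}
Moreover, $\OO$ is stable under $d/dj$.
\end{lemma}

\begin{proof}
Let $\beta$ be $V_i$ or $V_i\sigma$. The pair $(\z,\beta\z)$ defines a cyclic isogeny between two CM elliptic curves with models over $H$. The Galois group of $H$ acts on the lattice of homomorphisms between these curves through a finite subgroup of $\mathrm{GL}(2,\Z)$. So the isogeny is defined over an extension of degree at most $12$. The modular curve classifying such isogenies is \'etale over the $j$-line above $j_0$, so the Taylor coefficients of $j\circ\beta$ lie in the same extension. Let $L_0$ be the compositum of these $2s$ fields. By Proposition \ref{decomp} and \eqref{rho}, all the expansions have coefficients in $L_0$.

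Since $q\in j^{-1}(1+j^{-1}\Z[[j^{-1}]])$, Taylor's formula with an indeterminate $v$ gives
\begin{equation}\label{shift}
q(j+v)/q(j)\in1+v\,\Z[[q]][[v]].
\end{equation}

For (i), note that $j_0$ is an algebraic integer and that $\Lambda(j)/\Lambda(j_0)$ is a polynomial in $w$ with integral coefficients and constant term $1$. So we may assume that $f$ is integral over $\Z[j]$. The ring $B=\Z[e^{2\pi i/N}]((q^{1/N}))$ is integrally closed and contains all the $\Gamma$-translates of the generators of $\mathcal K$. Hence it contains all the $\Gamma$-translates of $f$. Put
$$
f_\nu=(N^2\Lambda)^\nu f^{(\nu)}/\nu! .
$$
By \eqref{shift}, and because $N^{2\nu}\binom{a/N}{\nu}\in\Z$ for $a\in\Z$, all the $\Gamma$-translates of $f_\nu$ lie in $B$. They are holomorphic on $\HH$, because $\Lambda\,d/dj=(\Lambda/\theta j)\,\theta$ preserves holomorphy. Their elementary symmetric functions therefore lie in $\Z[e^{2\pi i/N}][j]$. So $f_\nu$ is integral over $\Z[j]$. Its value at $\z$, which is the coefficient of $w^\nu$ in $f$, is an algebraic integer. The case $\nu=1$ shows that $\OO$ is stable under $d/dj$.

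For (ii), let $u=Q\cdot\theta j$ with $Q$ any polynomial of degree at most $2$, and let $\ell(v)$ be the logarithm of \eqref{shift}. The coefficient of $v^\nu$ in $\ell(v)$ lies in $\nu^{-1}\Z[[q]]$, and
$$
u(j+v)=(\theta j)(j+v)\cdot\big(Q+\ell(v)\,\theta Q+\tfrac12\ell(v)^2\,\theta^2Q\big).
$$
As $\theta j$ is a unit in $\Z((q))$, the functions $Q,\theta Q,\theta^2Q$ are combinations of $u,u',u''$ over $\Z((q))$. The same is then true of $2d_\nu^2\Lambda^\nu u^{(\nu)}/\nu!$, with coefficients independent of $Q$. Such coefficients are unique, and by \eqref{ode} they lie in $\Q[j]$. Hence they lie in $\Z[j]$. So the coefficient of $w^\nu$ in $u_\z$ has denominator $d_\nu^2$, up to a constant. This gives the denominator $d_{\nu+2}^2$ for $u_\z'$ and $u_\z''$ and, by (i) and \eqref{rho}, the denominator $d_\nu^{2k-1}$ for $I_{il}$.
\end{proof}

\section{Algebraic properties of Fourier coefficients}

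We begin with an interpolation lemma, which is dual to Shidlovskii's zero lemma.

\begin{lemma}\label{interp}
Let $A$ be an $R\times R$ matrix over $\C[j,1/\Lambda]$. For finitely many $x\in\C\setminus\{0,1728\}$, let $W_x$ be a space of solutions $v\in\C[[j-x]]^R$ of $v'=Av$, and put $\Sigma=\sum_x\dim W_x$. Assume that the coordinates of each non-zero element of each $W_x$ span a $\C(j)$-vector space of dimension greater than $\Sigma$. Then, for all large $t$, the $t\Sigma$ linear forms
$$
P\longmapsto\text{the coefficient of }(j-x)^\nu\text{ in }P\cdot v\qquad(0\leq\nu<t,\ v\text{ in a basis of }W_x)
$$
are linearly independent on the space of vectors $P\in\C[j]^R$ of degree less than $t$.
\end{lemma}

\begin{proof}
A linear relation gives elements $v_{x,\nu}\in W_x$ ($-t\leq\nu<0$), not all zero, with
$$
\sum_x\operatorname{Res}_{j=x}\Big(P\cdot\sum_{\nu<0}(j-x)^\nu v_{x,\nu}\Big)=0\qquad\text{for all }P .
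$$
Let $\Phi\in\C(j)^R$ be the sum over $x$ of the polar parts of the inner sums. By the residue theorem, $\Phi=O(j^{-t-1})$ at infinity. Put $\nabla=d/dj-A$, and let $b$ be the dimension of the $\C(j)$-span of $\Phi,\nabla\Phi,\nabla^2\Phi,\dots$

A fundamental matrix of solutions at $x$ is invertible over $\C[[j-x]]$. So we can write $\Phi=\sum_{\nu\geq-t}(j-x)^\nu v_{x,\nu}$ with solutions $v_{x,\nu}$, which for $\nu<0$ are the ones above. In a basis of solutions $\nabla$ is $d/dj$. By the Wronskian criterion, the vectors $\nabla^a\Phi$ span the same space over $\C((j-x))$ as the $v_{x,\nu}$. Hence the coordinates of each $v_{x,\nu}$ span a $\C(j)$-space of dimension at most $b$. The hypothesis gives $b>\Sigma$.

Take a non-zero coordinate of $\Phi\wedge\nabla\Phi\wedge\dots\wedge\nabla^{b-1}\Phi$. This rational function vanishes at infinity to order at least $bt-O(1)$, where the constants are independent of $t$. Its poles at $0$ and $1728$ have order $O(1)$. In a basis of solutions at $x$ extending a basis of $W_x$, at most $\dim W_x$ coordinates of $\Phi$ have a pole. So the pole at $x$ has order at most $t\dim W_x+O(1)$. There are no other poles. Thus $bt\leq\Sigma t+O(1)$, which is false for large $t$.
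\end{proof}

We use the standard estimate
\begin{equation}\label{height}
h(D)\leq\sum_{\A}\log\big(|j(\A)|+1728\big)\ll_\eps|D|^{1/2+\eps},
\end{equation}
where $\A$ runs over the $h(D)$ classes of discriminant $D$. Indeed, a reduced form $[a,b,c]$ contributes $O(\sqrt{|D|}/a)$, and there are $O(a^\eps\gcd(a,D)^{1/2})$ reduced forms with a given $a$.

From now on we take $s=21r+83$.

\begin{prop}\label{key}
Let $p_1,\dots,p_s$ and $\sigma$ be as in section 3, with $p_i\leq X$ and $\det\sigma\leq X$. Let $\mathfrak Z$ be a set of $m$ CM points in a hyperbolic disc of radius $1$, with distinct discriminants in $[-X,-5]$. Suppose that for each $\z\in\mathfrak Z$:
\begin{enumerate}[(a)]
\item $\sigma\z=\z^*$;
\item the points $p_1\z,\dots,p_s\z$ have the same discriminant as $\z$;
\item the numbers $\alpha(p_1\z),\dots,\alpha(p_s\z)$ generate an extension of degree at most $X^{1/s}$ of the ring class field $H$ of $\z$.
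\end{enumerate}
Then $m\ll_kX^{2/3}$.
\end{prop}

\begin{proof}
We may assume that $X$ is large in terms of $k$. Implied constants depend only on $k$ and $\eps$. The symbols $o(t)$ and $o(t^2)$ refer to $t\to\infty$ with all other data fixed. Put
$$
M=\lfloor X^{1/(10r+40)}\rfloor .
$$

\emph{Step 1: a differential system.} Extend $d/dj$ from $\OO$ to the polynomial ring $\OO[U_0,U_1,U_2,Z_1,\dots,Z_s,Y_0,\dots,Y_r]$ by
$$
U_0'=U_1,\quad U_1'=U_2,\quad U_2'=-2SU_1-S'U_0,\quad Y_l'=0,\quad Z_i'=U_0^{k-1}\sum_l\rho_{il}Y_l .
$$
Let $\M$ be the $\OO$-span of the monomials $U^{\mathbf a}Z^{\mathbf b}Y^{\mathbf c}$ with $|\mathbf b|+|\mathbf c|=M$ and $|\mathbf a|\leq(k-1)|\mathbf c|$. It is stable under the derivation and free of finite rank over $\Q[j,1/\Lambda]$. A basis $e_1,\dots,e_R$ gives a system $v'=Av$ over this ring. We identify its solutions at $x$ with the linear maps $v:\M\to\C[[j-x]]$ which commute with the derivation.

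Let $\z\in\mathfrak Z$ and $j_0=j(\z)$. By (a) and (b), Lemma \ref{denom} applies. Let $L$ be generated over $L_0$ by the $\alpha(p_i\z)$. Then $n=[L:\Q(j_0)]\ll X^{1/s}$, so $n\leq M/2$. Expansion at $\z$, together with
$$
U_a\longmapsto u_\z^{(a)},\qquad Z_i\longmapsto\alpha(p_i\z)Y_0+\sum_lI_{il}Y_l,\qquad Y_l\longmapsto Y_l,
$$
defines a homomorphism $\varphi$ of differential rings with values in $L[[j-j_0]][Y_0,\dots,Y_r]$. It sends $\M$ to forms of degree $M$ in the $Y_l$.

Take the components of $\varphi|_\M$ with respect to the monomials in the $Y_l$ and to a basis of $L$ over $\Q(j_0)$. They are solutions with coefficients in $\Q(j_0)$. Choose a maximal linearly independent set among them. For each embedding $\iota$ of $\Q(j_0)$ in $\C$, the images of these solutions under $\iota$ form a basis of a space $W_x$ of solutions at $x=\iota j_0$.

As $\z$ and $\iota$ vary, the points $x$ are distinct. By \eqref{height} and $m\leq X$,
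\begin{equation}\label{sigma}
\dim W_x\ll M^{r+1},\qquad\Sigma=\sum_x\dim W_x\ll mM^{r+1}X^{1/2+\eps}\ll M^{r+1}X^2 .
\end{equation}

\emph{Step 2: the hypothesis of Lemma \ref{interp}.} Let $v\in W_x$ be non-zero. Let $\varphi_1,\dots,\varphi_n$ be the conjugates of $\varphi$ under the extensions of $\iota$ to $L$. Then $v=\sum_\nu\ell_\nu\circ\varphi_\nu$, where the $\ell_\nu$ are linear forms on the space of forms of degree $M$ in $Y$.

Group the terms according to the restriction $\chi$ of $\varphi_\nu$ to $\OO$. This gives $v=\sum v_\chi$ with $v_\chi(fP)=\chi(f)v_\chi(P)$ for $f\in\OO$. Let $\Omega$ be the algebraic closure of $\C(j)$ in $\C((j-x))$. By linear independence of characters, the $\Omega$-span of $v(\M)$ contains each $v_\chi(\M)$. Fix $\chi$ with $v_\chi\neq0$, and keep only the corresponding $\nu$.

These $\varphi_\nu$ agree on $\OO$. They also agree on the $U_a$, by Proposition \ref{decomp}. Hence, by \eqref{rho},
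$$
\varphi_\nu(Z_i)=\alpha_{\nu i}Y_0+\sum_l\tilde I_{il}Y_l,
$$
with $\alpha_\nu\in\C^s$ and a matrix $\tilde I$ independent of $\nu$. Its entries are the images of the $I_{il}$ under an automorphism of $\C$, so they are algebraically independent over $\Omega$ by Lemma \ref{indep}. For a form $P(Z,Y)$ of degree $M$ we have
$$
v_\chi(P)=\mu\big(P(Z+\tilde IY,Y)\big),\qquad\text{where}\quad\mu(P)=\sum_\nu\ell_\nu\big(P(\alpha_\nu Y_0,Y)\big).
$$
These values determine $v_\chi$, so $\mu\neq0$.

Let $\mathbf b$ be the least exponent, in the graded lexicographic order, such that $\mu(Z^{\mathbf b}Y^{\mathbf c})\neq0$ for some $\mathbf c$. On the at most $n$ points $\alpha_\nu$, every polynomial agrees with one of degree less than $n$. Hence $|\mathbf b|<n\leq M/2$. For $|\mathbf e|=M-|\mathbf b|$ we have
$$
v_\chi(Z^{\mathbf b+\mathbf e})=\sum_{\mathbf d}\binom{\mathbf b+\mathbf e}{\mathbf d}\,\mu\big(Z^{\mathbf d}(\tilde IY)^{\mathbf b+\mathbf e-\mathbf d}\big).
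$$
The term of index $\mathbf d$ is homogeneous of multidegree $\mathbf b+\mathbf e-\mathbf d$ in the $s$ rows of $\tilde I$. It vanishes if $\mathbf d$ precedes $\mathbf b$. For $\mathbf d=\mathbf b$ it is a non-zero polynomial, as one sees by making all the rows equal, because powers of linear forms span the forms of degree $|\mathbf e|$.

So $v_\chi(Z^{\mathbf b+\mathbf e})$ has leading multidegree $\mathbf e$, and these series are linearly independent over $\Omega$. Their number is
$$
\gg M^{s-1}=M^{r+2}M^{20r+80}\gg M^{r+2}X^2 .
$$
By \eqref{sigma} this exceeds $\Sigma$ for large $X$, as required.

\emph{Step 3: a determinant and its lower bound.} At each $x$ use the parameter $w$ given by $j=x+N^2\Lambda(x)w$. Consider the matrix of the coefficients of $w^\nu$ in $v(j^ae_h)$. Its rows are indexed by $x$, by $v$ in our basis of $W_x$, and by $\nu<t$. Its columns are indexed by $a<t$ and $h\leq R$. For large $t$, Lemma \ref{interp} gives a non-zero minor $\mathcal D$ which uses all the $t\Sigma$ rows. Automorphisms of $\C$ permute the rows, so $\mathcal D^2\in\Q$.

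Each coefficient of the form $\varphi(e_h)$ is a finite sum of products of a series with bounded denominators and at most $kM$ of the series in Lemma \ref{denom}(ii). If $\nu_1\geq\nu_2\geq\cdots$ have sum less than $t$, then $\nu_i\leq t/i$. So, up to a factor independent of $t$, the integer
$$
\prod_{i\leq kM}d_{3\lfloor t/i\rfloor}^{\,2k}=e^{O(t\log M)}
$$
is a common denominator for all the entries. With \eqref{sigma} this gives
\begin{equation}\label{lower}
\log|\mathcal D|\geq-O(t^2mM^{r+1}X^{1/2+\eps})-o(t^2).
\end{equation}
The heights of the numbers $\alpha(p_i\z)$ affect only the last term.

\emph{Step 4: the upper bound.} Put $J_x=N^2(|x|+1728)$. On the disc $|w|<1/J_x$ the function $j$ omits $0$ and $1728$, so all the solutions at $x$ converge there. By Cauchy's inequality, for any fixed basis of $W_x$, the entries in the rows at $x$ are at most $\exp(O(t\log J_x)+o(t))$. By \eqref{height}, $\sum_x\log J_x\ll mX^{1/2+\eps}$.

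For $\z\in\mathfrak Z$, let $v_\z$ be the specialization of $\varphi$ at $Y_l=\xi_l$. Its restriction to $\M$ lies in $W_{j(\z)}$, and is non-zero since $v_\z(Y_0^M)=1$. Change the basis of $W_{j(\z)}$ so that it contains $v_\z$. This changes $\log|\mathcal D|$ by $o(t^2)$. We have
$$
v_\z(Z_i)=(\I_{p_i\z}G)(p_iz)+(\I_{p_i\sigma\z}G)(p_i\sigma z)+\kappa\,(p_iy)^{1-k}.
$$
Indeed, the two sides have the same derivative by \eqref{equiv}, and the same value at $\z$ by (a) and Proposition \ref{formula}.

By \eqref{equiv}, $Q_{p_i\z}$ and $Q_{p_i\sigma\z}$ depend linearly on $Q_\z$, whose leading coefficient is $\pi/y$. So $v_\z(Z_i)$ is a form of degree $k-1$ in the three coefficients of $Q_\z$, and its coefficients are functions of $z$ which do not depend on $\z$. Likewise $v_\z(U_a)$ is a linear form. Hence
$$
v_\z(e_h)=\sum_{\mathfrak m}\mathfrak m(Q_\z)\,f_{h,\mathfrak m}(z),
$$
where $\mathfrak m$ runs over $R_1\ll M^3$ monomials and the functions $f_{h,\mathfrak m}$ do not depend on $\z$. Their poles lie over $j=0,1728$. Having multiplied the $e_h$ at the outset by a power of $\Lambda$, we may assume that they are holomorphic on $\HH$.

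Let $\zeta$ map $\HH$ conformally onto the unit disc, sending the centre of our hyperbolic disc to $0$. Then $|\zeta|<1/2$ on $\mathfrak Z$. The points with $|\zeta|\leq9/10$ are at bounded distance from a CM point with $|D|\leq X$, so $|j|\leq e^{O(\sqrt X)}$ there. Let $\mathbf r_{\mathfrak m,b}$ be the row vector formed by the coefficients of $\zeta^b$ in $j^af_{h,\mathfrak m}$, for the columns $(a,h)$ of $\mathcal D$. Its entries are at most $(10/9)^b\exp(O(t\sqrt X)+o(t))$.

Near each $\z$, the Schwarz--Pick lemma gives $|\zeta|\leq3/5$ for $|w|\leq1/(10J_{j(\z)})$. So, for $\nu<t$, the coefficient of $w^\nu$ in $\mathfrak m(Q_\z)\zeta^b$ is at most $(3/5)^b\exp(O(t\sqrt X)+o(t))$. Each of the $mt$ rows belonging to the $v_\z$ is the combination of the $\mathbf r_{\mathfrak m,b}$ with these coefficients.

Expand $\mathcal D$ multilinearly in these $mt$ rows. Only the terms with $mt$ distinct pairs $(\mathfrak m,b)$ survive, and for them $\sum b\geq(mt)^2/(2R_1)-mt$. Each such term carries the factor $(2/3)^{\sum b}$. We use half of this exponent to sum the series, and we bound the other rows as at the start of this step. Since $\log(t\Sigma)!=o(t^2)$, we obtain
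\begin{equation}\label{upper}
\log|\mathcal D|\leq-\frac{\log(3/2)}{4R_1}\,m^2t^2+O(t^2mM^{r+1}X^{1/2+\eps})+o(t^2).
\end{equation}
Comparing \eqref{lower} with \eqref{upper} and letting $t\to\infty$ gives
$$
m\ll M^{r+4}X^{1/2+\eps}\ll X^{3/5+\eps}.\qedhere
$$
\end{proof}

We can now prove a general form of Theorem I. That theorem is the case $\la=(1,0,0,\dots)$, which is not a relation when $S_{2k}\neq0$.

\begin{theorem}\label{main}
There is $\delta=\delta(k)>0$ with the following property. If $\la$ is not a relation, then the number of classes with $|D|\leq X$ for which $c_{\la}(\A)$ is algebraic of degree at most $X^\delta$ over $H$ is $O_k(X^{3/2-\delta})$.
\end{theorem}

\begin{proof}
Let $\delta$ be small in terms of $k$, and let $X$ be large in terms of $k$ and $\delta$. Constants in $O(\delta)$ depend only on $k$. Let $\mathcal E$ be the set of classes in question with $D<-4$, and suppose that $|\mathcal E|\geq X^{3/2-\delta}$. We construct a set $\mathfrak Z$ which contradicts Proposition \ref{key}.

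\emph{Step 1: many exceptional neighbours.} Let $\mathcal P$ be the set of odd primes up to $X^{3\delta}$, and let $\varpi=|\mathcal P|$. Expanding the square and using periodicity gives
$$
\sum_{0<n\leq X}\Big(\sum_{p\in\mathcal P}\Big(\frac{-n}p\Big)\Big)^2\leq\varpi X+X^{12\delta}\ll\varpi X .
$$
Each discriminant has $O(\log X)$ prime factors. So, for all but $O(X/\varpi)$ discriminants, at least $\varpi/4$ primes $p\in\mathcal P$ satisfy $(\frac Dp)=1$. By \eqref{height}, the other discriminants carry $o(X^{3/2-\delta})$ classes, and we discard them.

For each remaining $D$ and each such $p$, fix an invertible ideal $\mathfrak p$ of norm $p$ in the order of discriminant $D$. Multiplication by $\mathfrak p$ permutes the classes of discriminant $D$. So there are $\gg\varpi X^{3/2-\delta}$ pairs $(\A,p)$ with $\mathfrak p\A\in\mathcal E$. The classes lying in fewer than $s$ pairs account for $O(X^{3/2})$ pairs, and no class lies in more than $\varpi$ pairs. Hence $\gg X^{3/2-\delta}$ classes $\A$ admit distinct primes $p_1,\dots,p_s$ with all $\mathfrak p_i\A\in\mathcal E$.

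\emph{Step 2: normalization.} For each $a$ there are $O(X)$ reduced forms $[a,b,c]$ with $|D|\leq X$. So we may discard the classes whose reduced form has $a<X^{1/2-2\delta}$. The remaining reduced forms have coefficients at most $X^{1/2+2\delta}$, and their roots $\z$ lie in a union of $O(\log X)$ hyperbolic discs of radius $1$.

The class $\mathfrak p_i\A$ has a CM point $\beta_i\z$, with $\beta_i$ integral of determinant $p_i$. There are $X^{O(\delta)}$ choices for the disc, the primes $p_i$ and the cosets $\Gamma\beta_i$. We keep the most frequent one. The group $\mathrm{SL}(2,\Z/p_1\cdots p_s\Z)$ acts transitively on $\prod\mathbb P^1(\mathbb F_{p_i})$, so there is $\gamma\in\Gamma$ with entries at most $X^{O(\delta)}$ such that $\Gamma\beta_i=\Gamma V_i\gamma$ for all $i$. Replace each $\z$ by $\gamma\z$.

We now have at least $X^{3/2-O(\delta)}$ CM points in one disc of radius $1$. They are roots of primitive forms $[a,b,c]$ with coefficients at most $X^{1/2+O(\delta)}$, and they satisfy (b). Since $H$ is stable under complex conjugation, each $\alpha(p_i\z)$ has degree at most $X^{2\delta}$ over $H$. So (c) holds if $2s^2\delta\leq1$.

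\emph{Step 3: a common geodesic.} By the box principle, for each of these forms the equation
\begin{equation}\label{geo}
Ac-Bb+Ca=0
\end{equation}
has a primitive integral solution with $|A|,|B|,|C|\leq X^{1/4+O(\delta)}$. It says that $A\z\bar\z+B(\z+\bar\z)+C=0$. Hence $\sigma=\left(\begin{smallmatrix}B&C\\A&B\end{smallmatrix}\right)$ has positive determinant and $\sigma\z=\z^*$, which is (a).

We have $7\psi^2\leq X^{O(\delta)}$. By the divisor bound, at most $X^{1/4+O(\delta)}$ of our triples satisfy $0<B^2-AC\leq7\psi^2$. Each triple satisfies \eqref{geo} for at most $X^{1+O(\delta)}$ of our forms. So we may discard these triples and the corresponding forms, and assume \eqref{det}. There are at most $X^{3/4+O(\delta)}$ triples in all. Hence one matrix $\sigma$ serves at least $X^{3/4-O(\delta)}$ points.

Finally, a given discriminant occurs $O(X^\eps)$ times among these points. If $A\neq0$, then \eqref{geo} gives
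$$
(Ab-2Ba)^2-4(B^2-AC)a^2=A^2D .
$$
This norm equation has $O(X^\eps)$ solutions of size $X^{O(1)}$, by the divisor bound and because a real quadratic field has $O(\log X)$ units of height $X^{O(1)}$. If $A=0$, then $B\neq0$, and $a$ divides $B^2D$ and determines $b$ and $c$.

Keeping one point for each discriminant, we obtain a set $\mathfrak Z$ as in Proposition \ref{key} with $m\geq X^{3/4-O(\delta)}$. For small $\delta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem II]
Proposition \ref{decomp} shows that (i) implies (ii), and (ii) clearly implies (iii).

The rational Hecke algebra acting on $S_{2k}$ is a product of at most $r$ fields. For each of its primitive idempotents, choose a sequence $\underline\mu$ such that $\phi_{\underline\mu}$ acts on $S_{2k}$ as a non-zero rational multiple of that idempotent. We remove the classes which are exceptional in Theorem \ref{main} for one of these sequences.

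Let $\A$ be a remaining class. Suppose that the coefficients of $F_\A|\phi_{\la}$ lie in a field $L\supset H$, and that $\la$ is not a relation. Then $\phi_{\la}$ generates a non-zero ideal of the Hecke algebra. So there are a rational Hecke operator $T$ and one of our sequences $\underline\mu$ such that $\phi_{\la}T-\phi_{\underline\mu}$ annihilates $S_{2k}$. By Proposition \ref{decomp}, this operator sends $F_\A$ to a form with coefficients in $H$. Hence the first coefficient $c_{\underline\mu}(\A)$ of $F_\A|\phi_{\underline\mu}$ lies in $L$, and $[L:H]>X^\delta$.
\end{proof}

\section{Appendix: Explicit examples}

For $k\in\{2,3,4,5,7\}$ there is no cuspidal part, and Proposition \ref{decomp} computes $F_\A$. For example, for $D=-7$ we have $j_0=-3375$ and $(E_2^*E_4/E_6)(\z)=5/21$. Then \eqref{init} gives $u_\z''=-181/637875$, and for $k=2$ we find
$$
F_\A=-189\,E_4\,\frac{19j-27000}{(j+3375)^2}=-3591\,q+\cdots .
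$$
Up to a scalar, this is one of the forms considered in \cite{Zh}.

The first case of our theorems is $k=6$. For $\la=(1,0,0,\dots)$ we can take
$$
G_0=1464E_4^3-\frac{E_4^6}\Delta=\frac{(1464-j)\,(\theta j)^6}{j^3(j-1728)^3},\qquad G_1=\Delta=\frac{(\theta j)^6}{j^4(j-1728)^3}.
$$
The cuspidal part in Proposition \ref{decomp} is $c_1(\A)\Delta$. Writing $\Delta=\sum\tau(n)q^n$, we get $c_n(\A)-\tau(n)c_1(\A)\in H$ for all $n$. For instance $c_2(\A)+24c_1(\A)\in H$, in accordance with the relation given by $E_4^2E_6/\Delta^2=q^{-2}+24q^{-1}+O(1)$.

By Theorem I, for almost all classes the Fourier coefficients of $F_\A$ span a vector space of dimension exactly $2$ over $H$, and
$$
c_n(\A)\in H\quad\Longleftrightarrow\quad\tau(n)=0 .
$$
The same statements hold for $k\in\{8,9,10,11,13\}$, with $\Delta$ replaced by the normalized cusp form of weight $2k$.

\end{document}
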